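\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cco}{\overline{\co}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nnorm}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Small weakly open sets and diametral points]{Small weakly open sets and massive sets of diametral points via monotone functions}
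\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Cobollo et al.\ on renormings of $L_\infty[0,1]$. In the unit ball that we construct:
\begin{enumerate}
\item there is a point of continuity;
\item the Daugavet points are weakly dense;
\item every slice contains a point which is both super Daugavet and ccw $\Delta$.
\end{enumerate}
The third property is stronger than the corresponding one in the original theorem, and all the other conclusions of that theorem hold as well. The proof replaces the summing tree simplex by a set of monotone functions.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{Daugavet property} when $\norm{I+T}=1+\norm{T}$ for all rank one operators $T$ on $X$. Equivalently, each point of the unit sphere is at distance almost $2$ from some point of each slice of the unit ball \cite{kssw}. One may use relatively weakly open sets here instead of slices \cite{shv}. Imposing conditions of this kind on a single point leads to the following notions, which are due to \cite{ahlp} in the case of slices and to \cite{mpr} in the other cases.

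\begin{definition}
Given $x\in S_X$, call a set $C\subseteq B_X$ \emph{diametral for $x$} if $\sup_{y\in C}\norm{x-y}=2$. The point $x$ is
\begin{enumerate}
\item a \emph{Daugavet point} if all slices of $B_X$ are diametral for $x$;
\item a \emph{super Daugavet point} if all non-empty relatively weakly open subsets of $B_X$ are diametral for $x$;
\item a \emph{$\Delta$-point} if all slices of $B_X$ containing $x$ are diametral for $x$;
\item a \emph{ccw $\Delta$-point} if every convex combination $\sum_{i=1}^n\lambda_iW_i$ of relatively weakly open subsets of $B_X$ which contains $x$ is diametral for $x$.
\end{enumerate}
The space has the \emph{diametral local diameter 2 property} (DLD2P) if $S_X$ consists of $\Delta$-points.
\end{definition}

A relatively weakly open set containing a ccw $\Delta$-point has diameter $2$, so these points cannot be weakly dense in a ball with small weakly open subsets. Daugavet points can be, as Abrahamsen, Lima, Martiny and Troyanski showed in \cite{almt}. Cobollo, Isert, L\'opez-P\'erez, Mart\'in, Perreau, Quero, Quilis, Rodr\'iguez-Vidanes and Rueda Zoca \cite[Theorem~1.3]{source} then found such a ball in which, moreover, the ccw $\Delta$-points are norming. Their example is part of the motivation for the weak diametral diameter two property studied in \cite{gmr}. The purpose of this note is to give a simpler proof of their theorem, in the following form.

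\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$. There is a norm $\nnorm{\cdot}$ on $L_\infty[0,1]$, with closed unit ball $D$, such that:
\begin{enumerate}
\item $\norm{f}_\infty\le\nnorm{f}\le\frac1{1-\eps}\norm{f}_\infty$ for all $f$;
\item $D$ has non-empty relatively weakly open subsets of arbitrarily small diameter;
\item the Daugavet points are weakly dense in $D$;
\item every slice of $D$ contains a point which is both a super Daugavet point and a ccw $\Delta$-point, so these points form a norming set;
\item $D$ contains
\begin{enumerate}
\item a super Daugavet point which is a ccw $\Delta$-point,
\item a Daugavet point which is a preserved extreme point and a ccw $\Delta$-point, but not a super Daugavet point,
\item a Daugavet point which is a point of continuity;
\end{enumerate}
\item some point of norm one is not a $\Delta$-point, so the DLD2P fails.
\end{enumerate}
\end{theorem}

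In \cite{source}, item (4) is stated without the super Daugavet condition, and item (6) is stated for $\eps<1/7$. Only the first difference is a real gain, since a norm which works for one value of $\eps$ works for all larger values.

The ball in \cite{source} is built from the summing tree simplex of Argyros, Odell and Rosenthal \cite{aor}, following Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite{blr1}. The same simplex underlies the recent \cite[Theorem~1.1]{rz}. The proof in \cite{source} quotes from \cite{aor} the convex point of continuity property of the simplex and a fact about its extreme points, and transfers both to the new ball. Separate estimates then give (2), the negative part of (5b), and (6).

We change the convex set. Ours consists of increasing step functions, each jump of which allows the function to vary freely, by the size of that jump, on an interval of its own. This has two effects. First, a point of continuity can be written down explicitly, and one estimate for it gives (2) and the negative part of (5b) as well. The estimate is the argument behind P\'olya's theorem \cite{polya} that monotone functions converging pointwise to a continuous function on a compact interval converge uniformly. Second, every generator of the ball can be changed at will on some interval, so all slices are handled alike and the ccw $\Delta$-points in (4) come from a sequence of linear contractions.

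Several ingredients are borrowed. The shape $\cco(K\cup-K\cup M)$ of the ball comes from \cite{blr1,source}, and its splitting into two halves is \cite[Lemma~2.4]{blr2}. Perturbing a function on disjoint sets is a standard device, used throughout \cite{source}. For (5b) we follow \cite{source} in taking an extreme point close to a small weakly open set, and the passage from extreme points to ccw $\Delta$-points goes back to \cite[Proposition~3.13]{mpr}. Everything we need from these sources is proved below.

\section{Notation and preliminary results}

All spaces are real. A \emph{slice} of a convex set $C$ is a non-empty intersection of $C$ with an open half-space. A point of $C$ is a \emph{point of continuity} if it has relative weak neighbourhoods of arbitrarily small diameter. It is a \emph{preserved extreme point} if it is extreme in the weak$^*$ closure of $C$ in the bidual.

Composition with a diffeomorphism from $(0,1)$ onto $\R$ identifies $L_\infty(\R)$ isometrically with $L_\infty[0,1]$. We therefore work in $X:=L_\infty(\R)$, and we write $B$ for the unit ball of $\norm{\cdot}_\infty$. If $A$ has finite positive measure, $m_A(f)$ is the mean of $f$ over $A$. We say that $f$ \emph{takes the value $c$ on $A$} if $\{t\in A: f(t)=c\}$ has positive measure. A \emph{splitting} of $A$ is a sequence of pairwise disjoint subsets of $A$ of positive measure; every set of positive measure has one. Finally, $f[Z,c]$ denotes the function equal to $c$ on $Z$ and to $f$ elsewhere.

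\begin{lemma}\label{lem:weak}
Let $(f_k)$ be bounded in $X$, and suppose that $f_k=f$ off $Z_k$, where the sets $Z_k$ are pairwise disjoint. Then $f_k\to f$ weakly.
\end{lemma}

\begin{proof}
For $\varphi\in X^*$ and suitable signs,
\[
\sum_{k\le n}\abs{\varphi(f_k-f)}=\varphi\Big(\sum_{k\le n}\pm(f_k-f)\Big)\le\norm{\varphi}\sup_k\norm{f_k-f}_\infty .
\]
Hence $\varphi(f_k-f)\to0$.
\end{proof}

We now define the convex set on which the renorming is based. Let $Q:=\mathbb{Q}\cap[-1,1]$. Relabel the intervals $[n,n+1)$, $n=2,3,\dots$, as $(A_q)_{q\in Q}$, and call them \emph{blocks}. For $q\in Q$, let $v_q$ be equal to $1$ on $[q,2)$ and to $-1$ elsewhere, and put
\[
K_q:=\{f\in B: f=v_q\text{ off }A_q\},\qquad K:=\co\bigcup_{q\in Q}K_q .
\]
Our point of continuity will be the function
\[
x(t):=\begin{cases} t&\text{if }-1\le t<1,\\ 1&\text{if }1\le t<2,\\ -1&\text{otherwise.}\end{cases}
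\]
It lies in $\overline K$, because it is within $2/n$ of $\frac1n\sum_{j=1}^nv_{-1+2j/n}$ for every $n$.

\begin{lemma}\label{lem:polya}
Let $n\in\N$, $h:=1/n$ and $I_j:=[jh,(j+1)h)$. If $g\in K$ and $\abs{m_{I_j}(g-x)}\le2h$ for $-n-1\le j\le n$, then $\norm{g-x}_\infty\le8h$.
\end{lemma}

\begin{proof}
Write $g$ as a finite convex combination $\sum_q\lambda_qg_q$ with $g_q\in K_q$, and let $G:=\sum_q\lambda_qv_q$. On $(-\infty,2)$ we have $g=G$ a.e., $G$ is non-decreasing and $x$ is $1$-Lipschitz. So if $t\in I_j$ with $-n\le j<n$, then
\[
x(t)-4h\le m_{I_{j-1}}(x)-2h\le m_{I_{j-1}}(G)\le G(t)\le m_{I_{j+1}}(G)\le m_{I_{j+1}}(x)+2h\le x(t)+4h .
\]
Since $G=x$ off $[-1,1)$, we get $\abs{G-x}\le4h$ everywhere. At a point $q\in Q$ the function $x$ is continuous and $G$ jumps by $2\lambda_q$, whence $2\lambda_q\le8h$. On the block $A_q$ this gives $\abs{g-x}=\lambda_q\abs{g_q+1}\le8h$.
\end{proof}

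\section{Main result}

This section contains the proof of Theorem~\ref{thm:main}. As noted after its statement, we may assume that $\eps<1/2$. Let $E(f):=\int_1^2f$, so that $E=1$ on $K$, and define
\[
M:=\{f\in B:\abs{E(f)}\le1-\eps\},\qquad D:=\cco\,(K\cup-K\cup M).
\]
The set $D$ is closed, convex and symmetric, and $M\subseteq D\subseteq B$. Thus $D$ is the unit ball of a norm $\nnorm{\cdot}$ with
\begin{equation}\label{eq:norm}
\norm{f}_\infty\le\nnorm{f}\le\max\Big\{\norm{f}_\infty,\frac{\abs{E(f)}}{1-\eps}\Big\}.
\end{equation}
This proves (1). It also shows that if $f,g\in D$ are equal to $1$ and $-1$ respectively on a common set of positive measure, then $\nnorm f=\nnorm g=1$ and $\nnorm{f-g}=2$. All distances equal to $2$ below arise in this way.

With distances measured in $\norm{\cdot}_\infty$, we also have
\begin{equation}\label{eq:dist}
\dist(f,K)\le\frac2\eps\,\big(1-E(f)\big)\qquad(f\in D).
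\end{equation}
Indeed, both sides vanish on $K$. On $-K\cup M$ the left side is at most $2$ and the right side is at least $2$. The inequality extends to $D$ by convexity and continuity.

We begin with (2).

\begin{proposition}\label{prop:pc}
The function $x$ is a point of continuity of $D$.
\end{proposition}

\begin{proof}
With $n$, $h$ and $I_j$ as in Lemma~\ref{lem:polya}, the set
\[
W:=\big\{f\in D: E(f)>1-\eps h/2\text{ and }\abs{m_{I_j}(f-x)}<h\text{ for }-n-1\le j\le n\big\}
\]
is a relative weak neighbourhood of $x$. If $f\in W$, then \eqref{eq:dist} gives $g\in K$ with $\norm{f-g}_\infty<h$. Lemma~\ref{lem:polya} applies to $g$, so $\norm{f-x}_\infty<9h$. Since $h=1/n$ is arbitrarily small, we are done.
\end{proof}

To produce diametral points, we record three ways of changing a function without leaving $D$.

\begin{lemma}\label{lem:change}
\begin{enumerate}
\item[(a)] For every slice $S$ of $D$, there are $g\in S$ and a block $A$ such that every element of $B$ which agrees with $g$ off $A$ belongs to $D$.
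\item[(b)] For every $f\in D$, there is $\theta\in\{-1,1\}$ such that $f[Z,\theta]\in D$ for all measurable $Z\subseteq[2,\infty)$.
\item[(c)] If $P$ and $N$ are subsets of positive measure of the same block, then the linear operator $f\mapsto f[P,m_N(f)]$ maps $D$ into $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The slice contains an element $g$ of $M$ or of some $\pm K_q$, since these sets have closed convex hull $D$. Take any block in the first case, and $A_q$ in the second.

(b) Let $D^+:=\cco(K\cup M)$. If $g,g'\in K$, then $\frac{g-g'}2\in B\cap\ker E\subseteq M$. For $a\ge b\ge0$, the identity
\[
ag-bg'=(a-b)g+2b\,\frac{g-g'}2
\]
thus removes $-K$ from a convex combination, and for $a\le b$ we can remove $K$ in the same way. Hence $D=D^+\cup-D^+$. The continuous affine map $f\mapsto f[Z,-1]$ sends $M$ and each $K_q$ into itself, so it sends $D^+$ into itself. Take $\theta=-1$ if $f\in D^+$ and, by symmetry, $\theta=1$ otherwise.

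(c) Let the block be $A_q$. The operator is continuous and maps each of $M$, $K_q$ and $-K_q$ into itself. For $r\ne q$ it fixes the elements of $\pm K_r$, because they are constant on $A_q$.
\end{proof}

The next result gives (3).

\begin{proposition}\label{prop:daug}
Let $f\in D$, and suppose that for some $\theta\in\{-1,1\}$ the function $f$ takes the value $\theta$ on every block. Then $f$ is a Daugavet point. Such functions are weakly dense in $D$.
\end{proposition}

\begin{proof}
Given a slice $S$, take $g$ and $A$ from Lemma~\ref{lem:change}(a), and let $(P_k)$ be a splitting of $\{t\in A:f(t)=\theta\}$. The functions $g[P_k,-\theta]$ belong to $D$ and are at distance $2$ from $f$. By Lemma~\ref{lem:weak}, they eventually lie in $S$.

For the density, note that the sets $Z_k:=\bigcup_{n\ge2}[n+2^{-k},n+2^{1-k})$, $k\ge1$, are pairwise disjoint and that each meets every block in positive measure. Given any $f\in D$, take $\theta$ from Lemma~\ref{lem:change}(b). Then the functions $f[Z_k,\theta]\in D$ take the value $\theta$ on every block and converge weakly to $f$.
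\end{proof}

Both $x$ and $v_0$ are equal to $-1$ on all blocks, so both are Daugavet points. Together with Proposition~\ref{prop:pc}, this proves (5c). We obtain (5b) from $v_0$.

\begin{proposition}
The function $v_0$ is a preserved extreme point of $D$ and a ccw $\Delta$-point, but it is not a super Daugavet point.
\end{proposition}

\begin{proof}
The constant function $\1$ is extreme in the bidual ball $\overline B^{w^*}$. Indeed, if $\1\pm\xi$ lie in that ball, then $\varphi(\1)\pm\xi(\varphi)\le\norm\varphi=\varphi(\1)$ for every positive $\varphi\in X^*$. These functionals span $X^*$, so $\xi=0$. Multiplication by $v_0$ is a surjective isometry for $\norm{\cdot}_\infty$, so $v_0$ is also extreme in $\overline B^{w^*}$, and hence in the subset $\overline D^{w^*}$.

Suppose that $v_0\in\sum_i\lambda_iW_i$, a convex combination of relatively weakly open subsets of $D$ with all $\lambda_i>0$. Since $v_0$ is extreme, it belongs to every $W_i$. Let $(P_k)$ be a splitting of $A_0$. The functions $v_0[P_k,1]\in K_0$ are at distance $2$ from $v_0$, and they eventually lie in $\bigcap_iW_i\subseteq\sum_i\lambda_iW_i$. So $v_0$ is a ccw $\Delta$-point.

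Finally, $\norm{v_0-x}_\infty=1$ and $E(v_0-x)=0$, so $\nnorm{v_0-x}=1$ by \eqref{eq:norm}. By Proposition~\ref{prop:pc}, some relative weak neighbourhood of $x$ stays within distance $3/2$ of $v_0$.
\end{proof}

We turn to (4), which contains (5a).

\begin{proposition}
If $f\in D$ takes both values $1$ and $-1$ on some block $A$, then $f$ is a super Daugavet point and a ccw $\Delta$-point. Every slice of $D$ contains such a function.
\end{proposition}

\begin{proof}
Let $W$ be a relatively weakly open subset of $D$ and let $g\in W$. Take the sign $\theta$ given for $g$ by Lemma~\ref{lem:change}(b), and a splitting $(Z_k)$ of $\{t\in A:f(t)=-\theta\}$. The functions $g[Z_k,\theta]\in D$ are at distance $2$ from $f$ and eventually lie in $W$. So $f$ is a super Daugavet point.

Next, let $N:=\{t\in A:f(t)=-1\}$, let $(P_k)$ be a splitting of $\{t\in A:f(t)=1\}$, and put $T_kg:=g[P_k,m_N(g)]$. By Lemmas~\ref{lem:change}(c) and~\ref{lem:weak}, the linear operators $T_k$ map $D$ into $D$, and $T_kg\to g$ weakly for every $g$. Suppose that $f=\sum_i\lambda_if_i$ is a convex combination with each $f_i$ in a relatively weakly open subset $W_i$ of $D$. Then for large $k$,
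\[
T_kf=\sum_i\lambda_iT_kf_i\in\sum_i\lambda_iW_i .
\]
On $P_k$ we have $f=1$ and $T_kf=-1$, so $\nnorm{f-T_kf}=2$. Thus $f$ is a ccw $\Delta$-point.

Lastly, given a slice $S$, take $g\in S$ and a block from Lemma~\ref{lem:change}(a), and let $(R_k)$ be a splitting of that block. Change $g$ to $1$ on $R_{2k}$ and to $-1$ on $R_{2k+1}$. The resulting functions belong to $D$, take both values on the block, and eventually lie in $S$.
\end{proof}

It remains to prove (6).

\begin{proposition}
The function $\1/\nnorm{\1}$ is not a $\Delta$-point.
\end{proposition}

\begin{proof}
The elements of $K$ are equal to $-1$ on $(-\infty,-1)$, so $\dist(\1,K)=2$. As $E(\1)=1$, inequality \eqref{eq:dist} shows that $\1\notin D$. Hence $c:=1/\nnorm{\1}<1$. The slice $S:=\{f\in D:E(f)>0\}$ contains $c\1$, and each $f\in S$ satisfies $\abs{E(c\1-f)}\le1$. By \eqref{eq:norm} and the assumption $\eps<1/2$,
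\[
\sup_{f\in S}\nnorm{c\1-f}\le\max\Big\{1+c,\frac1{1-\eps}\Big\}<2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahlp} T. A. Abrahamsen, R. Haller, V. Lima and K. Pirk, \emph{Delta- and Daugavet-points in Banach spaces}, Proc. Edinb. Math. Soc. \textbf{63} (2020), 475--496.

\bibitem{almt} T. A. Abrahamsen, V. Lima, A. Martiny and S. Troyanski, \emph{Daugavet- and delta-points in Banach spaces with unconditional bases}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 379--398.

\bibitem{aor} S. Argyros, E. Odell and H. Rosenthal, \emph{On certain convex subsets of $c_0$}, in: Functional Analysis, Lecture Notes in Math. \textbf{1332}, Springer, Berlin, 1988.

\bibitem{blr1} J. Becerra Guerrero, G. L\'opez-P\'erez and A. Rueda Zoca, \emph{Big slices versus big relatively weakly open subsets in Banach spaces}, J. Math. Anal. Appl. \textbf{428} (2015), 855--865.

\bibitem{blr2} J. Becerra Guerrero, G. L\'opez-P\'erez and A. Rueda Zoca, \emph{Extreme differences between weakly open subsets and convex combinations of slices in Banach spaces}, Adv. Math. \textbf{269} (2015), 56--70.

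\bibitem{source} C. Cobollo, D. Isert, G. L\'opez-P\'erez, M. Mart\'in, Y. Perreau, A. Quero, A. Quilis, D. L. Rodr\'iguez-Vidanes and A. Rueda Zoca, \emph{Banach spaces with small weakly open subsets of the unit ball and massive sets of Daugavet and $\Delta$-points}, Rev. Real Acad. Cienc. Exactas F\'is. Nat. Ser. A-Mat. \textbf{118} (2024), article 96; arXiv:2309.03610.

\bibitem{gmr} J. Guerrero-Viu, M. Mart\'in and A. Rueda Zoca, \emph{Banach spaces with the weak diametral diameter two property}, preprint (2026), arXiv:2607.04370.

\bibitem{kssw} V. Kadets, R. Shvidkoy, G. Sirotkin and D. Werner, \emph{Banach spaces with the Daugavet property}, Trans. Amer. Math. Soc. \textbf{352} (2000), 855--873.

\bibitem{mpr} M. Mart\'in, Y. Perreau and A. Rueda Zoca, \emph{Diametral notions for elements of the unit ball of a Banach space}, arXiv:2301.04433.

\bibitem{polya} G. P\'olya, \emph{\"Uber den zentralen Grenzwertsatz der Wahrscheinlichkeitsrechnung und das Momentenproblem}, Math. Z. \textbf{8} (1920), 171--181.

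\bibitem{rz} A. Rueda Zoca, \emph{Differences between the uniform diameter two properties}, preprint (2026), arXiv:2607.13788.

\bibitem{shv} R. V. Shvidkoy, \emph{Geometric aspects of the Daugavet property}, J. Funct. Anal. \textbf{176} (2000), 198--212.

\end{thebibliography}

\end{document}
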